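\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\nR}{\mathbb R}
\newcommand{\nZ}{\mathbb Z}
\newcommand{\nT}{\mathbb T}
\newcommand{\B}{\mathcal B}

\title[Sobolev Norm Growth for the Euler-Voigt Equations]
{On the Growth of Sobolev Norms and the Well-Posedness Threshold for the Three-Dimensional Euler-Voigt Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the periodic three-dimensional Euler-Voigt equations are globally well-posed in $H^s$ for every $s\geq1/2$, and that norm inflation occurs for $0\leq s<1/2$. For $s>1$ we bound the $H^s$ norm by a multiple of its initial value plus $C|t|^{2(s-1)}$, and we show that this power is optimal for an estimate of this form. The power obtained by Larios and Titi is exponential in $s$. We also construct unbounded orbits. For flows independent of one coordinate and $s\geq2$, the optimal growth exponent of individual solutions is exactly $(s-1)/2$, and algebraic growth occurs for an explicit trigonometric polynomial. For general flows the corresponding exponent therefore lies between $(s-1)/2$ and $2(s-1)$; we do not determine its exact value. Furthermore, the radius of spatial analyticity decays no faster than $|t|^{-2}$. The three-dimensional results extend to the inviscid irresistive MHD-Voigt system.
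\end{abstract}

\maketitle

\section{Introduction}\label{sec:Int}

A regularized model of turbulence is useful to the extent that it slows down the creation of small scales. A natural measure of this effect is the rate at which high Sobolev norms of its solutions grow in time. We study this rate for the Euler-Voigt equations
\begin{subequations}\label{EV}
\begin{align}
(I-\alpha^2\triangle)\partial_tu+(u\cdot\nabla)u+\nabla p&=0,\\
\nabla\cdot u&=0,\\
u(0)&=u^{in},
\end{align}
\end{subequations}
for mean-zero velocity fields on $\nT^3=(\nR/2\pi\nZ)^3$. The length $\alpha>0$ is fixed, and any other period can be reduced to $2\pi$ by scaling. The viscous version of \eqref{EV} goes back to Oskolkov \cite{Osk}. Cao, Lunasin and Titi \cite{CLT} proposed \eqref{EV} as a regularization of the Euler equations. They proved global well-posedness in $H^1$, using the conservation of $\|u\|_{L^2}^2+\alpha^2\|\nabla u\|_{L^2}^2$.

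Larios and Titi \cite[Theorem 3.1]{LT} showed that $H^m$ regularity persists for all integers $m\geq1$, with
\begin{equation}\label{LTbound}
\|u(t)\|_{H^m}\leq C(\alpha,\|u^{in}\|_{H^m})(1+|t|)^{p(m)},
\end{equation}
where $p(2)=2$ and $p(m)=5(3/2)^{m-3}-1$ for $m\geq3$. They also proved that analyticity persists, with a lower bound of the form $c\exp(-C|t|^q)$ for the radius. Zheligovsky \cite[Theorem 2]{Zh} obtained an algebraic lower bound, which is $c|t|^{-(6+4\sqrt2)}$ when the parameter in his statement is optimized. Related well-posedness results can be found in \cite{BB,BLS}, and for the viscous model in \cite{Boh}. In simulations with Taylor-Green data, Di Molfetta, Krstulovic and Brachet \cite{DKB} found that a wavenumber comparable to $\|u\|_{H^2}/\|u\|_{H^1}$ grows like $t^{1/2}$. We know of no earlier improvement of \eqref{LTbound} for Sobolev data, and of no proof that \eqref{EV} has an unbounded orbit.

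In this work we prove that, for all real $s\geq1$,
\begin{equation}\label{main}
\|u(t)\|_{H^s}\leq C\|u^{in}\|_{H^s}+C\|u^{in}\|_{H^1}^{2s-1}|t|^{2(s-1)}.
\end{equation}
The exponent agrees with $p(m)$ for $m=2,3$, and is smaller for every $m\geq4$. The same argument gives global well-posedness below the energy space, down to and including $s=1/2$. Both results are sharp: norm inflation occurs for $0\leq s<1/2$, and for $s>1$ the power of $|t|$ in \eqref{main} cannot be lowered, however large $C$ is taken.

The data which saturate \eqref{main} depend on the time of observation, so the growth of a single solution is a separate question. Let $p_*(s)$ be the infimum of those $p$ for which every solution with data in $H^s$ satisfies $\|u(t)\|_{H^s}=O(|t|^p)$ as $|t|\to\infty$. We show that
\begin{equation}\label{twosided}
\tfrac12(s-1)\leq p_*(s)\leq2(s-1)\qquad\text{for all }s>1.
\end{equation}
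Thus the best exponent in \eqref{LTbound} is of linear order in $m$. Among flows independent of $x_3$, and for $s\geq2$, the exponent is exactly $(s-1)/2$. At $s=2$ this is the value measured in \cite{DKB}. We have not been able to close the gap in \eqref{twosided} for general three-dimensional flows.

Several of our tools come from other settings. The upper bounds use the almost conserved energies of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}, in the ``upside-down'' form employed by Sohinger \cite{Soh} when $s>1$. The well-posedness threshold is the analogue of the results of Bona and Tzvetkov \cite{BTz} and Bona and Dai \cite{BD} for the Benjamin-Bona-Mahony equation. The derivation of norm inflation from a rescaled limit equation is in the spirit of \cite{CCT}. Flows with a passive third component are a classical source of examples for the Euler equations (see, e.g., \cite{DM,BT}). For \eqref{EV} that component obeys a nonlocal dispersive equation instead of a transport equation, and the analysis of this equation is the main part of our work.

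The paper is arranged as follows. Section \ref{sec:Pre} fixes the notation. The Sobolev and Gevrey bounds are proved in Sections \ref{sec:Reg} and \ref{sec:Gev}. Section \ref{sec:Sharp} shows that the range $s\geq1/2$ and the estimate \eqref{main} are optimal. Unbounded orbits are constructed in Section \ref{sec:Orb}, and Section \ref{sec:MHD} treats the magneto-hydrodynamic system.

\section{Preliminaries}\label{sec:Pre}

For $f=\sum_k\hat f_ke^{ik\cdot x}$ on $\nT^d$, $d=2,3$, and $s\in\nR$, we put
\[
\|f\|_s^2=(2\pi)^d\sum_k\max(1,|k|)^{2s}|\hat f_k|^2 .
\]
Lebesgue norms are written $\|\cdot\|_{L^q}$, and $(\cdot,\cdot)$ denotes the $L^2$ pairing. Let $V^s$ be the space of real, divergence-free, mean-zero fields in $H^s(\nT^3)$. We write $A=-\triangle$, $L=I+\alpha^2A$, and
\[
(f,g)_E=(Lf,g),\qquad \|f\|_E^2=(f,f)_E .
\]
The norms $\|\cdot\|_E$ and $\|\cdot\|_1$ are equivalent. The projection onto the frequencies $|k|\leq N$ is $P_N$. Constants $c,C>0$ may depend on $\alpha$ and on the Sobolev indices, and $X\asymp Y$ means $cY\leq X\leq CY$.

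With $P_\sigma$ the Leray projection and $B(u,w)=P_\sigma\sum_i\partial_i(u_iw)$, system \eqref{EV} reads
\begin{equation}\label{ODE}
\frac{du}{dt}=-L^{-1}B(u,u).
\end{equation}
For smooth divergence-free fields,
\begin{equation}\label{skew}
(B(u,v),w)=-(B(u,w),v).
\end{equation}

\begin{lemma}\label{lem:prod}
For $s\geq1/2$,
\[
\|B(u,w)\|_{s-2}\leq C\big(\|u\|_{1/2}\|w\|_s+\|u\|_s\|w\|_{1/2}\big).
\]
The estimate remains true if all terms in the Fourier convolution defining $B$ are replaced by their absolute values.
\end{lemma}

\begin{proof}
Let $f,g$ have Fourier coefficients $|\hat u_k|$, $|\hat w_k|$. It suffices to bound $\|fg\|_{s-1}$. For $s=1/2$ we use $H^{1/2}\subset L^3$ and $L^{3/2}\subset H^{-1/2}$. The general case reduces to this one, since $|j+k|^{s-1/2}\leq C(|j|^{s-1/2}+|k|^{s-1/2})$.
\end{proof}

Hence the right-hand side of \eqref{ODE} is Lipschitz on bounded subsets of $V^s$ when $s\geq1/2$. There is a unique maximal $C^1$ solution with values in $V^s$. It depends continuously on the data, and it can be continued as long as $\|u\|_s$ stays bounded. For $s\geq1$, \eqref{skew} shows that $\|u\|_E$ is conserved. Finally, if $u$ is a solution, then so is $au(x,at)$ for every $a\in\nR$.

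\section{$H^s$ Regularity}\label{sec:Reg}

\begin{theorem}\label{thm:reg}
Let $s\geq1/2$ and $u^{in}\in V^s$. Then \eqref{EV} has a unique solution $u\in C^1(\nR,V^s)$, which depends continuously on $u^{in}$, locally uniformly in time. With $C=C(\alpha,s)$, for all $t\in\nR$,
\begin{align}
\|u(t)\|_s&\leq C\|u^{in}\|_s+C\|u^{in}\|_1^{2s-1}|t|^{2(s-1)}&&\text{if }s\geq1,\label{high}\\
\|u(t)\|_s&\leq C\|u^{in}\|_s\big(1+|t|\,\|u^{in}\|_s\big)^{\frac{2(1-s)}{2s-1}}&&\text{if }\tfrac12<s<1.\label{low}
\end{align}
\end{theorem}

We work with a norm which equals the energy below a frequency $N\geq1$, and which is proportional to the $H^s$ norm above it. Set
\begin{equation}\label{mu}
\mu(r)=\max(1,r/N)^{s-1}.
\end{equation}
We abbreviate $\mu(|k|)$ to $\mu_k$, and denote the corresponding Fourier multiplier by $\mu$.

\begin{lemma}\label{lem:flux}
Let $s\geq1/2$, let $u$ be a solution in $V^s$, and put $Y=\|\mu u\|_E$. Then, with $C$ independent of $N$,
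\[
\Big|\frac{d}{dt}Y^2\Big|\leq CY^2\sup_{\Lambda\geq N}\frac1\Lambda\sum_{|q|\leq\Lambda}|\hat u_q| .
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{triad}
\frac12\frac d{dt}Y^2=-(B(u,u),\mu^2u)=(2\pi)^3\sum_{j+k+l=0}i(\hat u_j\cdot l)(\hat u_k\cdot\hat u_l)\mu_l^2,
\end{equation}
and the sum converges absolutely by Lemma \ref{lem:prod}. The terms with $|j|,|k|,|l|\leq N$ add up to $-(B(P_Nu,P_Nu),P_Nu)=0$.

In any other term, rename the three frequencies so that $|p|\geq|p'|\geq|q|$. Then $|p|>N$ and $|p'|\geq|p|/2$. Put $y_k=|k|\mu_k|\hat u_k|$. Because $s\geq1/2$, the function $r\mu(r)^2$ is non-decreasing, so the term is bounded by
\begin{equation}\label{term}
|p|\mu_p^2|\hat u_p||\hat u_{p'}||\hat u_q|\leq C|p|^{-1}y_py_{p'}|\hat u_q| .
\end{equation}
Group the terms according to $\Lambda/2<|p|\leq\Lambda$, where $\Lambda=2N,4N,\dots$. By the Cauchy-Schwarz inequality in $p$, for fixed $q$, each group contributes at most
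\[
\frac C\Lambda\sum_{|q|\leq\Lambda}|\hat u_q|\sum_{\Lambda/4<|k|\leq\Lambda}y_k^2 .
\]
Summing over $\Lambda$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
By Section \ref{sec:Pre}, it suffices to bound $\|u(t)\|_s$ on bounded subsets of the interval of existence. In three dimensions,
\begin{equation}\label{CS}
\sum_{|q|\leq\Lambda}|\hat f_q|\leq C\Lambda^{1/2}\|P_\Lambda f\|_1\qquad(\Lambda\geq1).
\end{equation}

\smallskip\noindent\textbf{1.} Let $s\geq1$. Lemma \ref{lem:flux}, \eqref{CS} and conservation of energy give
\[
Y(t)\leq Y(0)\exp\big(CN^{-1/2}\|u^{in}\|_1|t|\big).
\]
For a given $t$ we choose $N=1+\|u^{in}\|_1^2t^2$, so that $Y(t)\leq CY(0)$. Now \eqref{high} follows from
\[
|k|^s\leq N^{s-1}|k|\mu_k\leq|k|^s+N^{s-1}|k| .
\]

\smallskip\noindent\textbf{2.} Let $1/2\leq s<1$. For $\Lambda\geq N$,
\[
\Lambda^{-1/2}\|P_\Lambda u\|_1\leq C\Lambda^{-1/2}(\Lambda/N)^{1-s}Y\leq CN^{-1/2}Y .
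\]
Therefore $|\frac d{dt}Y^2|\leq CN^{-1/2}Y^3$, which implies that
\begin{equation}\label{double}
Y(t)\leq2Y(0)\qquad\text{whenever}\qquad|t|\,Y(0)\leq cN^{1/2}.
\end{equation}
For $k\neq0$ we have $|k|^s\leq|k|\mu_k=\min(|k|,N^{1-s}|k|^s)$. If $s>1/2$, the choice $N^{s-1/2}=1+C|t|\|u^{in}\|_s$ gives \eqref{low}. If $s=1/2$, then
\[
N^{-1}Y(0)^2\leq C\sum_k\min(|k|/N,1)\,|k|\,|\hat u^{in}_k|^2\longrightarrow0\qquad\text{as }N\to\infty,
\]
by dominated convergence. Hence \eqref{double} covers any bounded time interval once $N$ is large, and the solution is again global.
\end{proof}

\section{Gevrey Class Regularity}\label{sec:Gev}

The choice $N\asymp t^2$ also controls the radius of analyticity.

\begin{theorem}\label{thm:gev}
Let $u^{in}\in V^1$ and $G:=\|e^{\sigma A^{1/2}}u^{in}\|_1<\infty$ for some $\sigma>0$. Then, with $C=C(\alpha)$, for all $t\in\nR$,
\[
\|e^{\tau(t)A^{1/2}}u(t)\|_1\leq CG,\qquad\tau(t)=\big(1+\sigma^{-1}+CG^2t^2\big)^{-1}.
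\]
\end{theorem}

\begin{proof}
For $R\geq N\geq1+\sigma^{-1}$, replace \eqref{mu} by the bounded weight
\[
\mu(r)=\exp\big((\min(r,R)/N-1)_+\big).
\]
It equals $1$ for $r\leq N$, and $\mu_l\leq e\mu_j\mu_k$ when $j+k+l=0$. The low-frequency terms in \eqref{triad} therefore cancel as before. The others are bounded by the right-hand side of \eqref{term} with $\mu_q|\hat u_q|$ in place of $|\hat u_q|$. By \eqref{CS}, $|\frac d{dt}Y^2|\leq CN^{-1/2}Y^3$, so \eqref{double} holds. Moreover $Y(0)\leq CG$. We take $N=1/\tau(t)$ and let $R\to\infty$.
\end{proof}

\section{Optimality of the Range and of the Growth Estimate}\label{sec:Sharp}

\begin{theorem}\label{thm:sharp}
\begin{itemize}
\item[(i)] Let $0\leq s<1/2$ and $\delta>0$. There are a smooth solution of \eqref{EV} and a time $t\in(0,\delta)$ such that $\|u^{in}\|_s\leq\delta$ and $\|u(t)\|_s\geq1/\delta$.
\item[(ii)] Let $s>1$. Suppose that a constant $C_0>0$ and a function $g$ satisfy
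\[
\|u(t)\|_s\leq C_0\|u^{in}\|_s+g(t)
\]
for all $t\geq0$ and all smooth solutions with $\|u^{in}\|_1\leq1$. Then $g(t)\geq ct^{2(s-1)}$ for some $c>0$ and all large $t$.
\end{itemize}
\end{theorem}

Both parts follow from the fact that a concentrated flow can multiply its norm by any prescribed factor within its natural time scale.

\begin{proposition}\label{prop:amp}
Let $s\geq0$, $s\neq1$, and $K>0$. There exist $T>0$ and a non-zero divergence-free field $U^{in}\in C_c^\infty(\nR^3)$ with the following property. For all large real $N$ and all $a>0$, the solution of \eqref{EV} with $u^{in}(x)=aN^{1/2}U^{in}(Nx)$ on $[-\pi,\pi]^3$ satisfies
\[
\|u(TN^{1/2}/a)\|_s\geq K\|u^{in}\|_s .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For these data, $\|u^{in}\|_1=a\|\nabla U^{in}\|_{L^2}$ and $\|u^{in}\|_s\asymp aN^{s-1}$, with constants independent of $a$ and $N$. For (i), take $K=\delta^{-2}$ and choose $a$ so that $\|u^{in}\|_s=\delta$. The time $TN^{1/2}/a$ is then $O(N^{s-1/2})$, and tends to zero. For (ii), take $K=C_0+1$ and $a=1/\|\nabla U^{in}\|_{L^2}$. Then $g(TN^{1/2}/a)\geq\|u^{in}\|_s\geq cN^{s-1}$ for all large $N$.
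\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:amp}]
Write $u(x,t)=aN^{1/2}\tilde u(Nx,aN^{-1/2}t)$. On the torus $\nT_N=(\nR/2\pi N\nZ)^3$,
\begin{equation}\label{scaled}
(N^{-2}-\alpha^2\triangle)\partial_t\tilde u+(\tilde u\cdot\nabla)\tilde u+\nabla\tilde p=0,
\end{equation}
and $\|u\|_s=aN^{s-1}\|\tilde u\|_{\dot H^s(\nT_N)}$. We first solve \eqref{scaled} without the term $N^{-2}$ along an infinite vortex tube, and then cut the tube off.

\smallskip\noindent\textbf{1.} Let $(r,\theta)$ be polar coordinates for $x'\in\nR^2$, and put $y=\log r$. For $\Gamma\in C_c^\infty(\nR)$, the field $v=\Gamma(y)r^{-1}e_\theta$ satisfies $(v\cdot\nabla)v+\nabla q=0$ with a radial $q\in C_c^\infty(\nR^2)$. The function $W=\operatorname{Re}(e^{4i\theta}w(y,t))$ solves
\begin{equation}\label{planar}
-\alpha^2\triangle\partial_tW+v\cdot\nabla W=0
\end{equation}
provided that
\begin{equation}\label{line}
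\partial_tw=-4i\alpha^{-2}(16-\partial_y^2)^{-1}(\Gamma w).
\end{equation}
This is a linear ordinary differential equation in every $H^j(\nR)$. We fix real initial data $w_0\in C_c^\infty(\nR)$ with $\|w_0\|_{L^2}=1$.

The function $(16-\partial_y^2)w$ is supported in a fixed compact set, so $w=c_\pm(t)e^{-4|y|}$ near $y=\pm\infty$. Likewise, $\varphi=(\partial_y^2-16)^{-1}(e^{2y}w)$ is a combination of $e^{4y},e^{6y}$ near $-\infty$, and of $e^{-2y},e^{-4y}$ near $+\infty$. Consequently $W$ and $\Phi=\nabla\operatorname{Re}(e^{4i\theta}\varphi)$ are smooth on $\nR^2$, and $\nabla\cdot\Phi=W$. Together with all their derivatives, they are $O(\langle x'\rangle^{-3})$ on bounded time intervals, where $\langle x'\rangle=1+|x'|$. By \eqref{planar}, $\|\nabla W\|_{L^2}$ is conserved.

\smallskip\noindent\textbf{2.} We claim that for each $R>0$ one can choose $T$ and $\Gamma$ so that
\begin{equation}\label{escape}
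\int_{y>R}|w(y,T)|^2\,dy\geq\frac14\qquad\text{and}\qquad\int_{y<-R}|w(y,T)|^2\,dy\geq\frac14 .
\end{equation}
Consider first \eqref{line} with $\Gamma\equiv1$. In terms of the unitary Fourier transform, $\hat w=e^{-it\lambda}\hat w_0$, where $\lambda(\xi)=4\alpha^{-2}(16+\xi^2)^{-1}$. For $\beta\in\nR$, as $t\to\infty$,
\[
\int e^{i\beta y/t}|w|^2\,dy=\int\hat w(\xi-\beta/t,t)\overline{\hat w(\xi,t)}\,d\xi\longrightarrow\int e^{i\beta\lambda'(\xi)}|\hat w_0|^2\,d\xi .
\]
Thus the distribution of $y/t$ under $|w|^2dy$ converges to that of $\lambda'$ under $|\hat w_0|^2d\xi$. Now $|\hat w_0|$ is even, while $\lambda'$ is odd and vanishes only at $0$. Both integrals in \eqref{escape} therefore tend to $1/2$, and we fix $T$ for which they exceed $1/3$. Next let $\Gamma\in C_c^\infty$ tend to $1$ pointwise, with $0\leq\Gamma\leq1$. The generators in \eqref{line} are uniformly bounded and converge strongly on $L^2$. Hence $w(T)$ converges in $L^2$, and the claim follows.

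As $R\to\infty$, \eqref{escape} forces $\|W(T)\|_{\dot H^s}\to\infty$. Indeed, if $0\leq s<1$, Hardy's inequality gives
\[
\|W(T)\|_{\dot H^s}\geq c\|r^{-s}W(T)\|_{L^2}\geq ce^{(1-s)R}.
\]
If $s>1$, the angular derivative gives $\int_{r<e^{-R}}|\nabla W(T)|^2\geq c$. So $\|\nabla W(T)\|_{L^b}\to\infty$ for every $b>2$, while $\|\nabla W(T)\|_{L^2}$ is fixed, and the Sobolev embedding gives the assertion.

The function $W(0)$ does not depend on $R$. Taking $R$ large, and then multiplying $W$ and $\Phi$ by a large constant, we obtain
\begin{equation}\label{gain}
\|W(T)\|_{\dot H^s(\nR^2)}\geq3K\|(v,W(0))\|_{\dot H^s(\nR^2)} .
\end{equation}
From now on $v,W,T$ are fixed, and constants may depend on them.

\smallskip\noindent\textbf{3.} Let $\chi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. For large $\ell$, put
\[
\chi_\ell=\chi(|x'|/\ell)\chi(x_3/\ell),\qquad\eta_\ell=\chi\big(x_3/(2\ell)\big),
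\]
and define
\[
U=\big(\eta_\ell v-\partial_3(\chi_\ell\Phi),\ \nabla_{x'}\cdot(\chi_\ell\Phi)\big),\qquad U^{in}=U(0).
\]
This field is divergence-free and supported in the ball $B_{5\ell}$. Hence it has mean zero, and we regard it as a field on $\nT_N$ for $N\geq10\ell$. On $[0,T]$,
\begin{equation}\label{Uapprox}
U=(\eta_\ell v,\chi_\ell W)+O(\ell^{-1}\langle x'\rangle^{-3}),
\end{equation}
and all derivatives of the remainder obey the same bound. Let
\[
F=(N^{-2}-\alpha^2\triangle)\partial_tU+(U\cdot\nabla)U+\nabla(\eta_\ell^2q).
\]
Since $\eta_\ell\chi_\ell=\chi_\ell$, the equations for $v$ and $W$ cancel all terms which contain neither $N^{-2}$ nor a derivative of a cut-off. Therefore $F$ is supported in $B_{5\ell}$, and $|F|\leq C\ell^{-1}\langle x'\rangle^{-3}$.

We shall use the following inequality for mean-zero fields $e$ on $\nT_N$:
\begin{equation}\label{logH}
\|\langle x'\rangle^{-3/2}e\|_{L^2(B_{5\ell})}\leq C\sqrt{\log\ell}\,\|\nabla e\|_{L^2(\nT_N)} .
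\end{equation}
To prove it, split $f\in H^1(\nR^2)$ at frequency $1$. The high part has $L^2$ norm at most $\|\nabla f\|_{L^2}$. The low part is bounded pointwise by $C\sqrt{\log\ell}\,(\|\nabla f\|_{L^2}+\ell^{-1}\|f\|_{L^2})$, because $\int_{|\xi|\leq1}(|\xi|^2+\ell^{-2})^{-1}d\xi\leq C\log\ell$. The weight in \eqref{logH} lies in $L^2\cap L^\infty(\nR^2)$. We apply these bounds to $\chi(|x|/(5\ell))e$ on each horizontal plane, square, and integrate in $x_3$. Then \eqref{logH} follows from the scale-invariant estimate $\ell^{-1}\|e\|_{L^2(B_{10\ell})}\leq C\|e\|_{L^6}\leq C\|\nabla e\|_{L^2}$.

Now let $\tilde u$ solve \eqref{scaled} with data $U^{in}$. Put $e=\tilde u-U$ and $D^2=N^{-2}\|e\|_{L^2}^2+\alpha^2\|\nabla e\|_{L^2}^2$. By \eqref{skew} and \eqref{logH},
\[
\frac12\frac d{dt}D^2=((e\cdot\nabla)e,U)-(F,e)\leq C\sqrt{\log\ell}\,\big(D^2+\ell^{-1/2}D\big).
\]
Since $D(0)=0$, for large $\ell$ and all $N\geq10\ell$ we have
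\begin{equation}\label{err}
D(T)\leq\ell^{-1/2}e^{C\sqrt{\log\ell}}\leq\ell^{-1/4}.
\end{equation}

\smallskip\noindent\textbf{4.} Fix an integer $j>s/2$. The space $\triangle^jC_c^\infty(\nR^2)$ is dense in $\dot H^{-s}(\nR^2)$. It therefore contains a function $\zeta$ with $\|\zeta\|_{\dot H^{-s}}=1$ and $\int W(T)\zeta\,dx'\geq\frac12\|W(T)\|_{\dot H^s}$. Put $Z=\zeta(x')\chi(x_3/\ell)$. By \eqref{Uapprox}, \eqref{logH} and \eqref{err},
\[
\int_{\nT_N}\tilde u_3(T)Z\,dx\geq\big(\tfrac12-o(1)\big)\,\ell\,\|\chi\|_{L^2}^2\|W(T)\|_{\dot H^s}
\]
as $\ell\to\infty$, uniformly in $N\geq10\ell$. On the other hand, Plancherel's theorem, \eqref{Uapprox} and dominated convergence give
\begin{align*}
\|Z\|_{\dot H^{-s}(\nR^3)}&\leq\ell^{1/2}\|\chi\|_{L^2},\\
\|U^{in}\|_{\dot H^s(\nR^3)}&\leq(\sqrt2+o(1))\,\ell^{1/2}\|\chi\|_{L^2}\|(v,W(0))\|_{\dot H^s}.
\end{align*}
For fixed $\ell$, the squares of the same two norms on $\nT_N$ are Riemann sums of continuous, rapidly decreasing functions. They converge to their values on $\nR^3$ as $N\to\infty$. Since $3>2\sqrt2$, duality and \eqref{gain} give $\|\tilde u(T)\|_{\dot H^s(\nT_N)}\geq K\|U^{in}\|_{\dot H^s(\nT_N)}$, if we first fix $\ell$ large and then take $N$ large.
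\end{proof}

\section{Unbounded Orbits}\label{sec:Orb}

If $u^{in}$ is independent of $x_3$, then so is $u$. We write $u=(v,W)$, where $v=(u_1,u_2)$. Then $v$ solves the Euler-Voigt equations on $\nT^2$. Both $W$ and $\omega=\partial_1v_2-\partial_2v_1$ solve the linear equation
\begin{equation}\label{scalar}
L\partial_tf+v\cdot\nabla f=0,
\end{equation}
which conserves $\|f\|_E$. The next theorem identifies the growth exponent in this class. Together with Theorem \ref{thm:reg}, it proves \eqref{twosided}.

\begin{theorem}\label{thm:orb}
\begin{itemize}
\item[(i)] Let $s\geq2$, and let $u^{in}\in V^s$ be independent of $x_3$. Then
\[
\|u(t)\|_s\leq C(\alpha,s,\|u^{in}\|_s)\Big(1+|t|\sqrt{\log(2+|t|)}\Big)^{(s-1)/2}.
\]
\item[(ii)] Let $s'\geq s>1$ and $0\leq\gamma<(s-1)/2$. There are arbitrarily small data $u^{in}\in V^{s'}$, independent of $x_3$, such that
\[
\limsup_{t\to\infty}t^{-\gamma}\|u(t)\|_s=\infty .
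\]
\end{itemize}
\end{theorem}

\begin{proof}[Proof of (i)]
Here constants may depend on $\|u^{in}\|_s$. Conservation of $\|\omega\|_E$ and $\|W\|_E$ gives $\|v\|_2+\|W\|_1\leq C$. Let $(f,\sigma)$ be $(\omega,s-1)$ or $(W,s)$. For $N\geq2$, put $\mu(r)=\max(1,r/N)^{\sigma-1}$, $Y=\|\mu f\|_E$ and $y_k=|k|\mu_k|\hat f_k|$. When $j+k+l=0$ we have $\hat v_j\cdot k=-\hat v_j\cdot l$. Symmetrizing in $k$ and $l$ therefore gives
\[
\Big|\frac d{dt}Y^2\Big|\leq C\sum_{\substack{j+k+l=0\\|k|\leq|l|,\ |l|>N}}|\hat v_j|\,|k|\,(\mu_l^2-\mu_k^2)\,|\hat f_k||\hat f_l| .
\]
If $|k|\geq|l|/2$, then $\mu_l^2-\mu_k^2\leq C|j||l|^{-1}\mu_k\mu_l$, and the term is at most $C|j||\hat v_j||l|^{-2}y_ky_l$. If $|k|<|l|/2$, then $|l|/2<|j|<2|l|$, and the term is at most $C|k||\hat f_k|\,\mu_j|\hat v_j|\,|l|^{-1}y_l$. In two dimensions,
\[
\sum_{|j|\leq2\Lambda}|j||\hat v_j|\leq C\sqrt{\log\Lambda}\,\|v\|_2,\qquad\sum_{|k|\leq\Lambda}|k||\hat f_k|\leq C\Lambda\|f\|_1 .
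\]
Summing over the shells $\Lambda/2<|l|\leq\Lambda$ as in Lemma \ref{lem:flux}, we find
\begin{equation}\label{2dflux}
\Big|\frac d{dt}Y^2\Big|\leq CN^{-2}\sqrt{\log N}\,Y^2+C\|\mu(I-P_{N/2})v\|_0\,Y .
\end{equation}
Also $Y(0)\leq C$. Let $|t|\leq N^2/\sqrt{\log N}$. For $f=\omega$, the last term in \eqref{2dflux} is at most $CN^{-2}Y^2$. Hence $Y\leq C$, and $\|v\|_s\leq CN^{s-2}$. For $f=W$, the last term is then at most $CN^{-s}\|v\|_sY\leq CN^{-2}Y$. Hence again $Y\leq C$, and $\|W\|_s\leq CN^{s-1}$. It remains to take $N^2$ to be a large multiple of $1+|t|\sqrt{\log(2+|t|)}$.
\end{proof}

For the lower bound we release a wave packet near a highly degenerate stagnation point of a steady flow. Its frequency stays comparable to $M|v|$, where $M$ is a large parameter. The frequency is therefore low at first, and it rises almost to $M$ as the packet moves away.

\begin{proof}[Proof of (ii)]
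\textbf{1.} If $\psi$ is a non-constant eigenfunction of $-\triangle$ on $\nT^2$, then $v=(\partial_2\psi,-\partial_1\psi)$ is a steady solution, because $\omega$ is a multiple of $\psi$. The eigenvalue $5^j$ has multiplicity $4(j+1)$. By linear algebra, there is therefore a real eigenfunction whose order of vanishing $n$ at the origin is as large as we please. We require
\begin{equation}\label{nlarge}
n\geq3,\qquad3(s'-1)/n<s-1-2\gamma .
\end{equation}
The leading Taylor polynomial of $\psi$ is harmonic. After normalizing $\psi$ and choosing the origin of the polar angle, we have
\[
v=\nabla(r^n\cos n\theta)+O(r^n).
\]
We fix this $v$ and study complex solutions of \eqref{scalar}. Constants may depend on $v$.

\smallskip\noindent\textbf{2.} Let $\Sigma$ be the sector $|n\theta-\pi|\leq\pi/2$. We construct finite sums with smooth real coefficients,
\[
S=\tfrac12r^n(\cos n\theta-1)+\sum_{j>n}r^jS_j(\theta),\qquad a=\sum_{j\geq0}r^{j-n/2}a_j(\theta),
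\]
where $a$ is supported in $\Sigma$ and $a_0\neq0$, such that as $r\to0$
\begin{equation}\label{WKB}
\begin{aligned}
\mathcal D&:=v\cdot\nabla S-|\nabla S|^2=O(r^{4n^2}),\\
\mathcal T&:=(v-2\nabla S)\cdot\nabla a-a\triangle S=O(r^{4n^2}).
\end{aligned}
\end{equation}
By Taylor's theorem, $\mathcal D$ and $\mathcal T$ have expansions in homogeneous terms. Whatever the $S_j$ are,
\[
v-2\nabla S=\nabla r^n+O(r^n),\qquad\triangle S=-\tfrac12n^2r^{n-2}+O(r^{n-1}).
\]
We have $4\mathcal D=|v|^2-|v-2\nabla S|^2$ and $|\nabla(r^n\cos n\theta)|=|\nabla r^n|$, so the term of degree $2n-2$ in $\mathcal D$ vanishes. Adding $r^jS_j$ to $S$ changes $\mathcal D$ by $njr^{n+j-2}S_j$ plus terms of higher degree. The remaining terms of $\mathcal D$ can thus be removed one at a time. Similarly, the contribution of $r^{j-n/2}a_j$ to $\mathcal T$ is $njr^{j+n/2-2}a_j$ plus terms of higher degree. Hence $a_0$ is free, and $a_1,a_2,\dots$ are found in turn, with supports in that of $a_0$. This gives \eqref{WKB}. Note that in $\Sigma$, for small $r$,
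\begin{equation}\label{Ssize}
-S\asymp r^n,\qquad-\partial_rS\asymp|\nabla S|\asymp r^{n-1}.
\end{equation}

\smallskip\noindent\textbf{3.} For $h\in C_c^\infty(1,2)$, let
\[
F_h(y,\tau)=\int\exp\Big(i\xi y-\frac{i\tau}{\alpha^2\xi}\Big)h(\xi)\,d\xi .
\]
Then $\alpha^2\partial_y\partial_\tau F_h=F_h$, and $\|F_h(\cdot,\tau)\|_{L^2(\nR)}$ is independent of $\tau$. The functions $\partial_yF_h$, $\partial_\tau F_h$ and $\partial_y^{-1}F_h$ have the same form, with other choices of $h$. For $\tau\geq1$ and every $j$, integration by parts in $\xi$ gives
\begin{equation}\label{nonstat}
|F_h(y,\tau)|\leq C_j(\tau+|y|)^{-j}\qquad\text{unless}\qquad\tfrac18\leq-\alpha^2y/\tau\leq2 .
\end{equation}

Let $M$ be large. For $M^{1/n}\leq\tau\leq M^{1-1/n}$, define a length and a frequency by
\[
\rho=(\tau/M)^{1/n}\in[M^{-1/n},M^{-1/n^2}],\qquad\kappa=\tau/\rho=M\rho^{n-1}\leq M .
\]
By a \emph{packet} we mean a function $f=M^{-1/2}b(x)F_h(MS(x),\tau)$, where $b$ is supported in $\Sigma\cap\{r\asymp\rho\}$ and $|\partial^\beta b|\leq C_\beta\rho^{-n/2-|\beta|}$, uniformly in $M$ and $\tau$. We claim that every packet satisfies
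\begin{equation}\label{packet}
\|f\|_\sigma\leq C_\sigma\kappa^{\sigma-1}\qquad\text{for all }\sigma\in\nR .
\end{equation}
On each ray we substitute $y=MS$, so that $|dy|\asymp\kappa\,dr$ by \eqref{Ssize}. This gives $\|f\|_0^2\leq CM^{-1}\rho^{1-n}\kappa^{-1}=C\kappa^{-2}$. A first derivative of a packet is $\kappa$ times a sum of packets, so \eqref{packet} holds for integers $\sigma\geq0$. Next, with $X=\nabla S/(M|\nabla S|^2)$ and $H=(\partial_y^{-1}F_h)(MS,\tau)$,
\[
bF_h(MS,\tau)=\nabla\cdot(bXH)-(\nabla\cdot(bX))H .
\]
Thus $f=\kappa^{-1}\nabla\cdot f_1+\tau^{-1}f_2$, where $f_2$ and the components of $f_1$ are packets. Apply this identity $n$ times, always to the last term, and use $\tau^{-n}\leq M^{-1}\leq\kappa^{-1}$. We obtain $f=\kappa^{-1}(\nabla\cdot f_3+f_4)$, with $f_3,f_4$ finite sums of packets. Induction gives \eqref{packet} for negative integers, and interpolation gives it for all $\sigma$.

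\smallskip\noindent\textbf{4.} Fix $F=F_h\neq0$. By \eqref{Ssize} we can choose $\chi\in C_c^\infty(0,\infty)$, independent of $M$ and $\tau$, so that $\chi(r/\rho)=1$ near all points of $\Sigma$ at which $r$ is small and $\frac18\leq-\alpha^2MS/\tau\leq2$. Put
\[
\widetilde W(x,t)=M^{-1/2}\chi(r/\rho)\,a(x)F(MS(x),\tau),\qquad\tau=M^{1/n}+t/M,
\]
for $0\leq t\leq t_M:=M(M^{1-1/n}-M^{1/n})$. This is a packet. The substitution $y=MS$ on a subsector where $|a_0|\geq c$, together with \eqref{nonstat}, also gives
\begin{equation}\label{packetlow}
\|\widetilde W\|_0\geq c\kappa^{-1}.
\end{equation}
Using $\alpha^2\partial_y\partial_\tau F=F$, we compute
\[
(L\partial_t+v\cdot\nabla)\big(aF(MS,\tau)\big)=Ma\mathcal D\,\partial_yF+\mathcal TF+M^{-1}(La)\,\partial_\tau F .
\]
Multiply this by $M^{-1/2}\chi(r/\rho)$. The first two terms become $O(M^{-3})$ pointwise, by \eqref{WKB} and since $|a|\leq CM^{1/2}$ on the support. The third becomes $M^{-1}\rho^{-2}$ times a packet. The terms in which a derivative falls on $\chi(r/\rho)$ are smaller than any power of $M^{-1}$, by \eqref{nonstat} and $\tau\geq M^{1/n}$. So by \eqref{packet},
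\[
\|(L\partial_t+v\cdot\nabla)\widetilde W\|_{-1}\leq CM^{-1}\rho^{-2}\kappa^{-2}+CM^{-3}\leq CM^{-1}\tau^{-2}.
\]
Let $W$ solve \eqref{scalar} with $W(0)=\widetilde W(0)$. The flow of \eqref{scalar} preserves $\|\cdot\|_E$, so Duhamel's formula gives
\begin{equation}\label{close}
\|W(t_M)-\widetilde W(t_M)\|_1\leq C\int_{M^{1/n}}^\infty\tau^{-2}\,d\tau=CM^{-1/n}.
\end{equation}

\smallskip\noindent\textbf{5.} At $t=t_M$, estimates \eqref{packet}, \eqref{packetlow} and \eqref{close} imply
\[
C\kappa^{-s-1}\|W\|_s\geq|(W,\widetilde W)|\geq\|\widetilde W\|_0^2-\|W-\widetilde W\|_1\|\widetilde W\|_{-1}\geq c\kappa^{-2}.
\]
At that time $\kappa\geq M^{1-1/n}$, whereas $\kappa\leq M^{2/n}$ at $t=0$. Therefore
\[
\|W(t_M)\|_s\geq cM^{(s-1)(1-1/n)},\qquad\|W(0)\|_{s'}\leq CM^{2(s'-1)/n}.
\]
The solution operator of \eqref{scalar} at time $t_M$ thus has norm at least $cM^{s-1-3(s'-1)/n}$ from $H^{s'}$ to $H^s$. Since $t_M\leq M^2$, \eqref{nlarge} shows that this norm, divided by $t_M^\gamma$, tends to infinity. By the uniform boundedness principle there is $W^{in}\in H^{s'}$ whose solution makes $t_M^{-\gamma}\|W(t_M)\|_s$ unbounded as $M\to\infty$ through the integers. The real or the imaginary part of $W^{in}$ has the same property. We may subtract its mean, since constants solve \eqref{scalar}. Then $u^{in}=(v,W^{in})$ gives the required growth, and the scaling $\varepsilon u(x,\varepsilon t)$ makes the data small.
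\end{proof}

The data just constructed have arbitrarily high, but finite, regularity. We now show that a simple trigonometric polynomial grows with an exponent smaller by at most $1/4$. The reason is that the time average of the solution has a corner along a separatrix.

\begin{theorem}\label{thm:explicit}
Let $u$ be the solution of \eqref{EV} with
\[
u^{in}=(\sin x_1\cos x_2,\ -\cos x_1\sin x_2,\ \sin x_1).
\]
Then $\limsup_{t\to\infty}t^{-\gamma}\|u(t)\|_s=\infty$ whenever $s>3/2$ and $0\leq\gamma<\frac12(s-\frac32)$.
\end{theorem}

\begin{proof}
\textbf{1.} Here $v$ is the steady flow with stream function $\psi=\sin x_1\sin x_2$. By uniqueness, $W$ is odd in $x_1$ and even in $x_2$, and $W(x_1,x_2,-t)=W(x_1,x_2+\pi,t)$. If the conclusion fails, then
\begin{equation}\label{contra}
\|W(t)\|_s\leq C(1+|t|)^\gamma\qquad\text{for all }t\in\nR .
\end{equation}
We may assume $s>2$. Indeed, Theorem \ref{thm:orb}(i) gives $\|W\|_{s+j}\leq C_j(1+|t|)^{(s+j)/2}$. Interpolating with \eqref{contra}, for large $j$, bounds $\|W\|_{s+1}$ with an exponent arbitrarily close to $\gamma+\frac12$. So the conclusion also fails for $s+1$.

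The generator $\mathcal G=-L^{-1}v\cdot\nabla$ is bounded and skew-adjoint on $H^1(\nT^2)$ with the product $(\cdot,\cdot)_E$. Let $Z$ be the orthogonal projection of $W(0)$ onto its kernel. Choose a real, even Schwartz function $\phi$ such that $\int\phi(t)e^{-i\lambda t}dt$ equals $1$ for $|\lambda|\leq1$ and $0$ for $|\lambda|\geq2$. The averages
\[
W_T=\int\phi(t)W(Tt)\,dt,\qquad T\geq1,
\]
are smooth by Theorem \ref{thm:reg}. By the spectral theorem, $W_T\to Z$ in $H^1$ as $T\to\infty$.

\smallskip\noindent\textbf{2.} We show that \eqref{contra} implies $Z\in H^\sigma$ for some $\sigma>3/2$. With $\eta(t)=\phi(t)-\frac12\phi(t/2)$, put
\[
g=W_T-W_{2T}=\int\eta(t)W(Tt)\,dt,\qquad g^+=-T\mathcal Gg=\int\eta'(t)W(Tt)\,dt .
\]
By the definition of $\mathcal G$, the spectral theorem and \eqref{contra},
\begin{equation}\label{gfacts}
v\cdot\nabla g=T^{-1}Lg^+,\qquad\|g^+\|_E\leq2\|g\|_E,\qquad\|g\|_s+\|g^+\|_s\leq CT^\gamma .
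\end{equation}

Almost every streamline of $v$ is closed. Since the critical points of $\psi$ are non-degenerate, the period satisfies $\Pi(x)\leq C(1+|\log|\psi(x)||)$. In particular $\Pi\in L^q$ for all $q<\infty$. Let $\bar f$ denote the time average of $f$ along streamlines. The map $f\mapsto\bar f$ is an orthogonal projection in $L^2$, and $|g-\bar g|\leq\Pi\,\overline{|v\cdot\nabla g|}$.

Because $\int\eta=0$, the function $\eta$ has a Schwartz primitive $\eta_1$, and $Lg=Tv\cdot\nabla\int\eta_1(t)W(Tt)\,dt$. Thus $\overline{Lg}=0$. For $0<\delta<s-2$, the H\"older and Sobolev inequalities now give
\[
\|g\|_E^2=(Lg,g-\bar g)\leq\|\Pi Lg\|_0\|v\cdot\nabla g\|_0\leq C_\delta T^{-1}\|g\|_{2+\delta}\|g^+\|_2 .
\]
We interpolate both factors between $H^1$ and $H^s$ and use \eqref{gfacts}. With $\vartheta=(2+\delta)/(s-1)$, the result is $\|g\|_1^2\leq CT^{\gamma\vartheta-1}\|g\|_1^{2-\vartheta}$, that is, $\|g\|_1\leq CT^{\gamma-(s-1)/(2+\delta)}$. One more interpolation yields
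\[
\|W_T-W_{2T}\|_\sigma\leq CT^{\gamma-(s-\sigma)/(2+\delta)},\qquad1\leq\sigma\leq s .
\]
The exponent is negative for small $\delta$ and $\sigma$ slightly larger than $3/2$. Summing over $T=1,2,4,\dots$ gives $Z\in H^\sigma$.

\smallskip\noindent\textbf{3.} In particular, $Z$ is continuous. It is constant on streamlines, so on the cell $Q=(0,\pi)^2$ it is a function of $\psi$. By continuity it is constant on $\partial Q$, and this constant is zero because $Z$ is odd in $x_1$. Let $\zeta=(\psi/2-Z)_+$ in $Q$ and $\zeta=0$ elsewhere. Then $\zeta\in H^1(\nT^2)$ and $v\cdot\nabla\zeta=0$. By the definition of $Z$,
\[
(Z,\zeta)_E=(1+\alpha^2)\int_Q\zeta\sin x_1\,dx\geq\frac{1+2\alpha^2}2\int_Q\zeta\psi\,dx=(\psi/2,\zeta)_E .
\]
Hence $\|\zeta\|_E^2=(\psi/2-Z,\zeta)_E\leq0$, which means that $Z\geq\psi/2$ in $Q$. Since $Z$ is even in $x_2$, the function $z(x_2)=\int_0^\pi Z\,dx_1$ satisfies $z(0)=0$ and $z(x_2)\geq|\sin x_2|$. This contradicts $z\in H^\sigma(\nT)\subset C^1(\nT)$.
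\end{proof}

\begin{remark}
Theorem \ref{thm:explicit} also limits possible improvements of Theorem \ref{thm:gev}. Suppose that this solution satisfied $\|e^{\tau(t)A^{1/2}}u(t)\|_1\leq Ct^q$ and $\tau(t)\geq ct^{-\beta}$ for large $t$. Then $\|u(t)\|_s\leq C_st^{q+\beta(s-1)}$ for all $s>1$, and letting $s\to\infty$ gives $\beta\geq1/2$.
\end{remark}

\section{The MHD-Voigt Case}\label{sec:MHD}

For $\alpha,\alpha_M>0$ and $L_M=I+\alpha_M^2A$, the inviscid irresistive MHD-Voigt system of \cite{LT} is
\begin{subequations}\label{MHD}
\begin{align}
L\partial_tu&=B(\B,\B)-B(u,u),\\
L_M\partial_t\B&=B(\B,u)-B(u,\B).
\end{align}
\end{subequations}

\begin{theorem}
Theorems \ref{thm:reg}, \ref{thm:gev} and \ref{thm:sharp}, and the bounds \eqref{twosided}, hold for \eqref{MHD}, with the pair $(u,\B)$ in place of $u$ and with constants depending also on $\alpha_M$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:prod}, \eqref{MHD} is an ordinary differential equation in $V^s\times V^s$ for $s\geq1/2$. Put $U=(u,\B)$ and $\|U\|_E^2=(Lu,u)+(L_M\B,\B)$, and let $\mathcal N(U)$ be the right-hand side of \eqref{MHD}. By \eqref{skew}, $(\mathcal N(U),U)=0$ for $U\in V^1\times V^1$, so $\|U\|_E$ is conserved.

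The derivative of $\frac12\|\mu U\|_E^2$ is $(\mathcal N(U),\mu^2U)$. This is a sum over $j+k+l=0$ of terms bounded by $C|l|\mu_l^2|\hat U_j||\hat U_k||\hat U_l|$. Those with $|j|,|k|,|l|\leq N$ add up to $(\mathcal N(P_NU),P_NU)=0$. These are the only properties of \eqref{triad} used in Sections \ref{sec:Reg} and \ref{sec:Gev}, so the upper bounds follow by the same proofs. The lower bounds follow by taking $\B=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} C. Bardos and E. S. Titi, \emph{Loss of smoothness and energy conserving rough weak solutions for the 3d Euler equations}, Discrete Contin. Dyn. Syst. Ser. S \textbf{3} (2010), 185--197.

\bibitem{BB} L. C. Berselli and L. Bisconti, \emph{Some results on the well-posedness of Euler-Voigt and Navier-Stokes-Voigt models}, arXiv:1101.0230.

\bibitem{Boh} M. B\"ohm, \emph{On Navier-Stokes and Kelvin-Voigt equations in three dimensions in interpolation spaces}, Math. Nachr. \textbf{155} (1992), 151--165.

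\bibitem{BD} J. Bona and M. Dai, \emph{Norm-inflation results for the BBM equation}, arXiv:1511.02207.

\bibitem{BTz} J. Bona and N. Tzvetkov, \emph{Sharp well-posedness results for the BBM equation}, Discrete Contin. Dyn. Syst. \textbf{23} (2009), 1241--1252.

\bibitem{BLS} Z. Brze\'zniak, A. Larios and I. Safarik, \emph{Fractional Voigt-regularization of the 3D Navier-Stokes and Euler equations: Global well-posedness and limiting behavior}, arXiv:2410.23492.

\bibitem{CLT} Y. Cao, E. Lunasin and E. S. Titi, \emph{Global well-posedness of the three-dimensional viscous and inviscid simplified Bardina turbulence models}, Commun. Math. Sci. \textbf{4} (2006), 823--848.

\bibitem{CCT} M. Christ, J. Colliander and T. Tao, \emph{Ill-posedness for nonlinear Schr\"odinger and wave equations}, arXiv:math/0311048.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation}, Math. Res. Lett. \textbf{9} (2002), 659--682.

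\bibitem{DKB} G. Di Molfetta, G. Krstulovic and M. Brachet, \emph{Self-truncation and scaling in Euler-Voigt-$\alpha$ and related fluid models}, Phys. Rev. E \textbf{92} (2015), 013020.

\bibitem{DM} R. J. DiPerna and A. J. Majda, \emph{Oscillations and concentrations in weak solutions of the incompressible fluid equations}, Comm. Math. Phys. \textbf{108} (1987), 667--689.

\bibitem{LT} A. Larios and E. S. Titi, \emph{On the higher-order global regularity of the inviscid Voigt-regularization of three-dimensional hydrodynamic models}, Discrete Contin. Dyn. Syst. Ser. B \textbf{14} (2010), 603--627; arXiv:0910.3354.

\bibitem{Osk} A. P. Oskolkov, \emph{The uniqueness and solvability in the large of boundary value problems for the equations of motion of aqueous solutions of polymers}, Zap. Nauchn. Sem. LOMI \textbf{38} (1973), 98--136.

\bibitem{Soh} V. Sohinger, \emph{Bounds on the growth of high Sobolev norms of solutions to nonlinear Schr\"odinger equations on $S^1$}, arXiv:1003.5705.

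\bibitem{Zh} V. Zheligovsky, \emph{A priori bounds for Gevrey-Sobolev norms of space-periodic three-dimensional solutions to equations of hydrodynamic type}, arXiv:1001.4237.

\end{thebibliography}

\end{document}
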